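\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}

\title{Empty balls and topological sampling in manifolds with bounded curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Turner's reconstruction theorem says that, in a manifold of non-negative curvature, an offset of a compact set $L$ deformation retracts to an offset of a nearby compact set $K$, provided the distance function from $K$ has no $\mu$-critical points in an annular region. We give a short proof in which the retraction simply flows away from finitely many points that are far from $K$. It needs neither cone fields nor the stability of $\mu$-critical points. The annular region in Turner's statement is thinner than the one assumed in her proof. We prove the theorem as stated for $\mu\leq\mu_0=0.692\ldots$ and show that it is false as stated for every larger $\mu$. For all $\mu\in(0,1)$ we prove it with a region smaller than the one her proof assumes.
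\end{abstract}

\section{Introduction}

Suppose that a shape is known to us only through a noisy sample. A natural guess at the shape is the union of the balls of some radius $r$ about the sample points, and we would like to know when this guess has the correct homotopy type. For a compact subset $K$ of a Riemannian manifold $\M$ we write $d_K$ for the distance function from $K$, and
$$K_r=\{x\in\M: d_K(x)\leq r\},\qquad K_{[a,b]}=\{x\in\M: a\leq d_K(x)\leq b\}$$
for its offsets and annular regions. The quality of a sample is measured by the Hausdorff distance $d_H$.

The available guarantees depend on how regular the shape is. Niyogi, Smale and Weinberger \cite{NSW} treated submanifolds of Euclidean space in terms of their reach. Attali et al.\ \cite{tight} found tight bounds for sets of positive reach, both in Euclidean space and in Riemannian manifolds. These arguments retract along the closest point projection, which is not available for shapes with concave corners. For such shapes Chazal, Cohen-Steiner and Lieutier \cite{CCL} introduced $\mu$-critical points, at which the generalized gradient of $d_K$ has norm at most $\mu$. Further Euclidean sampling conditions of this kind appear in \cite{ALS} and \cite{Kim}. Turner \cite{Turner} allowed the ambient space to be a manifold and excluded $\mu$-critical points only from an annular region. Her theorem is the subject of this paper.

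Some care is needed over which annular region is meant. (We refer throughout to the arXiv version of \cite{Turner}.) The main theorem there, Theorem 4.3, is stated with $K_{[r-\delta,\,r-\delta+2\delta/\mu]}$. Its proof begins by assuming the larger region $K_{[r-\delta,\,r+\delta+2\delta/\mu]}$, and its applications use the still larger $K_{[r-\delta,\,r-\delta+4\delta/\mu]}$. The difference matters, and we settle all three versions. Let $\mu_0=0.692\ldots$ be the root in $(1/2,1)$ of
$$p(\mu)=(1-\mu)(4\mu+\mu^2)-1.$$
This root is unique, since $p$ is concave on $[1/2,1]$ with $p(1/2)=1/8$ and $p(1)=-1$.

\begin{thm*}
Let $\mu\in(0,1)$ and $r,\delta>0$ satisfy $(4+\mu^2)\delta<\mu^2r$. Let $\M$ have non-negative sectional curvature and injectivity radius greater than $r$ at every point, and let $K,L\subseteq\M$ be compact with $d_H(K,L)\leq\delta$. Suppose that either
\begin{enumerate}
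\item[(i)] $d_K$ has no $\mu$-critical points in $K_{[r-\delta,\,r+3\delta]}$, or
\item[(ii)] $\mu\leq\mu_0$ and $d_K$ has no $\mu$-critical points in $K_{[r-\delta,\,r-\delta+2\delta/\mu]}$.
\end{enumerate}
Then $L_r$ deformation retracts to $K_{r-\delta}$. For every $\mu\in(\mu_0,1)$ the statement with the region in (ii) is false, even when $\M=\R^2$ and $d_H(K,L)<\delta$.
\end{thm*}

Since $3\delta<\delta+2\delta/\mu$, case (i) contains, for every $\mu$, both the version addressed by Turner's proof and the version she applies. Case (ii) is her statement as printed, for exactly those $\mu$ for which it is true.

The only earlier proof we know is the one in \cite{Turner}. It establishes a stability theorem for $\mu$-critical points and applies it to an auxiliary compact set to show that certain spanning cones are acute. It then shows that these cones vary semicontinuously, and selects a smooth vector field from the complementary cones. We write the vector field down directly. Every point $x$ of the annular region is close to a point $y$ that is substantially further from $K$. The large ball about $y$ that misses $K_\delta$ forces each point of $K_\delta$ within distance $r$ of $x$ to lie on the opposite side of $x$ from $y$. So moving away from $y$ brings us closer to all of these points at once. The same $y$ serves for every $x$ in a ball of fixed radius about it, and so no question of semicontinuity arises.

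The ingredients have precedents. The flow criterion in section two is a form of \cite[Lemma 2.4]{Turner}, and gluing local directions by a partition of unity goes back to Grove and Shiohama \cite{GS}. The lemma in section three is known in Euclidean space \cite{CCLT} and is close to \cite[Lemma 4.1]{Lyt}; our proof is the penalization argument of Ekeland \cite{Ekeland}. Climbing $d_K$ and then applying the cosine rule is the method behind the stability theorems of \cite{CCL,Turner}, and \cite{normal} uses a similar comparison to control the gradients of two nearby distance functions. Our inequality \eqref{eq:q} is the analogue for $\mu<1$ of the empty ball inequality of \cite{NSW,tight}. What we add is the observation that the centers of the empty balls already define the retraction.

The proof of the positive statements consists of Lemma \ref{lem:flow}, Lemma \ref{lem:climb}, Theorem \ref{thm:main} and the arithmetic in Corollary \ref{cor:main}. Beyond basic Riemannian geometry it quotes only Toponogov's theorem. The rest of section four treats negative curvature and gives the counterexample, and section five derives sampling conditions.

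\section{Vector fields}

Throughout, $\M$ is a connected smooth Riemannian manifold without boundary whose injectivity radius exceeds $r$ at every point. Every geodesic can then be prolonged by length $r$, so $\M$ is complete and offsets of compact sets are compact. For each $z\in\M$ the function $x\mapsto d(x,z)^2$ is smooth near the closed ball $\overline{B(z,r)}$, and its gradient there is $-2\exp_x^{-1}z$. In particular $\exp_x^{-1}z$ is a smooth vector field on this ball.

\begin{lem}\label{lem:flow}
Let $0<\delta<r$ and let $K,L\subseteq\M$ be compact with $d_H(K,L)\leq\delta$. Suppose that there are a smooth compactly supported vector field $X$ and a constant $c>0$ such that
\begin{equation}\label{eq:acute}
\langle X(x),\exp_x^{-1}z\rangle\geq c\qquad\text{whenever } x\in K_{[r-\delta,r+\delta]},\ z\in K_\delta,\ d(x,z)\leq r.
\end{equation}
Then $L_r$ deformation retracts to $K_{r-\delta}$.
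\end{lem}

\begin{proof}
We have $L\subseteq K_\delta$ and $K_{r-\delta}\subseteq L_r\subseteq K_{r+\delta}$. Let $\phi_t$ be the flow of $X$, and for $x\in L_r$ let $\tau(x)\in[0,\infty]$ be the first time $t\geq 0$ at which $\phi_t(x)\in K_{r-\delta}$.

Choose $z\in L$ with $d(x,z)\leq r$. If $0\leq t<\tau(x)$ and $\phi_t(x)\in\overline{B(z,r)}$, then $\phi_t(x)\in K_{[r-\delta,r+\delta]}$, and \eqref{eq:acute} gives $\frac{d}{dt}d(\phi_t(x),z)^2\leq-2c$. Hence the trajectory stays in $\overline{B(z,r)}\subseteq L_r$ up to time $\tau(x)$, and $\tau(x)\leq r^2/(2c)$.

Since $K_{r-\delta}$ is closed, $\tau$ is lower semicontinuous. If $d_K(y)=r-\delta$, then \eqref{eq:acute}, applied to a point of $K$ closest to $y$, shows that $d_K(\phi_t(y))<r-\delta$ for all small $t>0$. So the trajectory of $x$ lies in the open set $\{d_K<r-\delta\}$ immediately after time $\tau(x)$, and $\tau$ is also upper semicontinuous. The deformation retraction is $(x,s)\mapsto\phi_{s\tau(x)}(x)$ for $s\in[0,1]$.
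\end{proof}

\section{Absence of $\mu$-critical points}

A \emph{segment} from $x\notin K$ to $K$ is a geodesic from $x$ to $K$ of length $d_K(x)$, and its \emph{direction} is its unit tangent vector at $x$. The point $x$ is \emph{$\mu$-critical} unless there is a unit vector $w\in T_x\M$ with $\langle w,u\rangle>\mu$ for the direction $u$ of every segment from $x$ to $K$. These directions form a compact set, so such a $w$ exists exactly when they fit in a cone of angle $\beta$ with $\cos\beta>\mu$. Thus our definition is the one used in \cite{Turner}.

Curvature enters through the hinge form of Toponogov's theorem \cite[Theorem 2.2]{CE}. If $\M$ is complete with non-negative sectional curvature, and the geodesics $\exp_x(tu)$ and $\exp_x(tv)$, $t\in[0,1]$, are minimizing, then
\begin{equation}\label{eq:top}
d(\exp_xu,\exp_xv)\leq\|u-v\|.
\end{equation}

\begin{lem}\label{lem:climb}
Let $\M$ have non-negative sectional curvature, let $K\subseteq\M$ be compact and let $0<a<b$. Suppose that $d_K$ has no $\mu$-critical points in $K_{[a,b]}$. Then every $x\in K_{[a,b]}$ is within distance $(b-a)/\mu$ of a point $y$ with $d_K(y)=b$.
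\end{lem}

\begin{proof}
Let $y$ maximize $f=d_K-\mu\, d(x,\cdot)$ over the compact set $K_{[a,b]}$. Then $b-\mu\, d(x,y)\geq f(y)\geq f(x)\geq a$, so we only need to rule out $d_K(y)<b$.

Take a unit vector $w$ witnessing that $y$ is not $\mu$-critical, and put $\gamma(t)=\exp_y(-tw)$. Let $u_t$ be the direction of a segment from $\gamma(t)$ to $K$. Along some sequence $t\to0^+$ the vectors $u_t$ converge to the direction $u$ of a segment from $y$ to $K$. Along this sequence, \eqref{eq:top} applied at $\gamma(t)$ gives the first variation inequality
$$d_K(y)\leq\big\|d_K(\gamma(t))\,u_t+t\gamma'(t)\big\|=d_K(\gamma(t))-t\langle w,u\rangle+o(t).$$
As $\langle w,u\rangle>\mu$, there are arbitrarily small $t>0$ with $d_K(\gamma(t))>d_K(y)+\mu t$, and hence with $f(\gamma(t))>f(y)$. If $d_K(y)<b$ then such a $\gamma(t)$ lies in $K_{[a,b]}$, contradicting the choice of $y$.
\end{proof}

\section{Reconstruction theorem}

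We first allow the annular region to have an arbitrary width $h$. Given $\mu$, $r$ and $\delta$, put
$$q(h)=(r-2\delta+h)^2-r^2-h^2/\mu^2.$$

\begin{thm}\label{thm:main}
Let $\mu\in(0,1)$ and $\delta>0$, and let $\M$ have non-negative sectional curvature and injectivity radius greater than $r$. Let $K,L\subseteq\M$ be compact with $d_H(K,L)\leq\delta$. Suppose that $d_K$ has no $\mu$-critical points in $K_{[r-\delta,\,r-\delta+h]}$, where $2\delta\leq h<\mu r$ and
\begin{equation}\label{eq:q}
q(h)>0.
\end{equation}
Then $L_r$ deformation retracts to $K_{r-\delta}$.
\end{thm}

\begin{proof}
Put $b=r-\delta+h\geq r+\delta$. By \eqref{eq:q} we can choose $\ell\in(h/\mu,r)$ so that
$$2c:=(b-\delta)^2-r^2-\ell^2>0.$$
By Lemma \ref{lem:climb} and compactness, $K_{[r-\delta,r+\delta]}$ is covered by finitely many open balls $B(y_i,\ell)$ with $d_K(y_i)=b$. Take smooth functions $\rho_i\geq0$, compactly supported in $B(y_i,\ell)$, whose sum is $1$ on $K_{[r-\delta,r+\delta]}$. Define
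$$X(x)=-\sum_i\rho_i(x)\exp_x^{-1}y_i.$$
This vector field is smooth because $\ell<r$.

Let $x\in B(y_i,\ell)$ and $z\in K_\delta$ with $d(x,z)\leq r$, and write $u=\exp_x^{-1}z$ and $v=\exp_x^{-1}y_i$. The triangle inequality and \eqref{eq:top} give
\begin{equation}\label{eq:key}
(b-\delta)^2\leq d(y_i,z)^2\leq\|u-v\|^2\leq r^2+\ell^2-2\langle u,v\rangle.
\end{equation}
Thus $\langle -v,u\rangle\geq c$. Averaging with the weights $\rho_i(x)$ gives \eqref{eq:acute}, and Lemma \ref{lem:flow} applies.
\end{proof}

The two cases of the theorem in the introduction are two choices of $h$.

\begin{cor}\label{cor:main}
Let $\mu,\delta,r,\M,K,L$ be as in the first two sentences of Theorem \ref{thm:main}. Then $L_r$ deformation retracts to $K_{r-\delta}$ if either
\begin{enumerate}
\item[(i)] $4\delta\leq\mu^2r$ and $d_K$ has no $\mu$-critical points in $K_{[r-\delta,\,r+3\delta]}$, or
\item[(ii)] $(4+\mu^2)\delta<\mu^2r$, $\mu\leq\mu_0$ and $d_K$ has no $\mu$-critical points in $K_{[r-\delta,\,r-\delta+2\delta/\mu]}$.
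\end{enumerate}
\end{cor}

\begin{proof}
For (i) take $h=4\delta<\mu r$, and note that $q(4\delta)=4\delta(r+\delta-4\delta/\mu^2)>0$.

When $\mu\leq1/2$, case (ii) is contained in case (i). When $\mu>1/2$, take $h=2\delta/\mu$, so that $2\delta<h<4\delta<\mu r$. Expanding,
\begin{equation}\label{eq:p}
q(2\delta/\mu)=\frac{4\delta^2}{\mu^4}\left(p(\mu)+\mu(1-\mu)\Big(\frac{\mu^2r}{\delta}-(4+\mu^2)\Big)\right).
\end{equation}
This is positive because $p\geq0$ on $[1/2,\mu_0]$.
\end{proof}

The same vector field works under a negative lower curvature bound. We obtain \cite[Theorem 4.4]{Turner} with a smaller annular region.

\begin{thm}\label{thm:neg}
Let $\mu\in(0,1)$ and $\delta>0$, and let $\M$ have sectional curvature at least $-1$ and injectivity radius greater than $r$. Let $K,L\subseteq\M$ be compact with $d_H(K,L)\leq\delta$. Suppose that $9\delta<2\mu^2\tanh(r-\delta)$ and that $d_K$ has no $\mu$-critical points in $K_{[r-\delta,\,r+3\delta]}$. Then $L_r$ deformation retracts to $K_{r-\delta}$.
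\end{thm}

\begin{proof}
Write $\sigma(t)=\sinh(t)/t$ and $\sigma(0)=1$. Toponogov's theorem now replaces \eqref{eq:top} by
$$\cosh d(\exp_xu,\exp_xv)\leq\cosh\|u\|\cosh\|v\|-\sigma(\|u\|)\,\sigma(\|v\|)\,\langle u,v\rangle.$$
For fixed $u\neq0$ this agrees with \eqref{eq:top} to first order in $v$, so Lemma \ref{lem:climb} holds with the same proof. The hypothesis gives $4\delta/\mu<\min\{1,r\}$. Since $\cosh t\leq1+\frac{9}{16}t^2$ on $[0,1]$,
$$\cosh(4\delta/\mu)\leq1+9\delta^2/\mu^2<1+2\delta\tanh r\leq\cosh(r+2\delta)/\cosh r.$$
So we can choose $\ell\in(4\delta/\mu,r)$ with $c':=\cosh(r+2\delta)-\cosh r\cosh\ell>0$. Define $X$ as before, with $b=r+3\delta$. In place of \eqref{eq:key} we get $\langle-v,u\rangle\geq c'/(\sigma(r)\sigma(\ell))$, and Lemma \ref{lem:flow} applies.
\end{proof}

We now show that the restriction $\mu\leq\mu_0$ is necessary. The example pinches a hole in two with a pair of balls, in the spirit of the tightness examples in \cite{tight}.

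\begin{prop}\label{prop:example}
Let $\mu\in(0,1)$, $0<2\delta<r$ and $h>0$, and suppose that $q<0$ on $[0,h]$. Then there are compact sets $K,L\subset\R^2$ with $d_H(K,L)<\delta$ such that $d_K$ has no $\mu$-critical points in $K_{[r-\delta,\,r-\delta+h]}$ but $L_r$ does not deformation retract to $K_{r-\delta}$.
\end{prop}

\begin{proof}
Put $T=h/\mu$. The hypothesis says that $r-2\delta+\mu t<\sqrt{r^2+t^2}$ for $t\in[0,T]$. For $\eta>0$ set
$$\epsilon=\delta-\eta,\qquad\nu=\mu+\eta,\qquad R(t)=r-\epsilon+\eta+\nu t.$$
Fix $\eta$ so small that $\eta<\epsilon$, $\nu<1$ and
\begin{equation}\label{eq:ex}
R(t)-\sqrt{r^2+t^2}<\epsilon\qquad\text{for all }t\leq T.
\end{equation}
(For $t<0$ this follows from the case $t=0$.) Let $\Omega$ be the union of the closed discs with center $(t,0)$ and radius $R(t)$, over all $t\leq T$ with $R(t)\geq0$. This is the convex hull of a point and a disc. Let
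$$K=\partial\Omega,\qquad L=\partial(\Omega_\epsilon)\cup\{z_+,z_-\},\qquad z_\pm=(0,\pm r).$$

The only points with more than one closest point in $K$ are the centers $(t,0)$ of the discs of positive radius. For $t<T$ there are two segments to $K$, and both directions have inner product $\nu>\mu$ with $(-1,0)$. So the only $\mu$-critical point is $(T,0)$, where $d_K=R(T)>r-\delta+h$.

By convexity $d_H(K,\partial(\Omega_\epsilon))=\epsilon$. If $z_\pm\notin\Omega$ then $d_K(z_\pm)\leq r-R(0)<\epsilon$. If $z_\pm\in\Omega$ then $z_\pm$ lies on a segment from one of the centers $(t,0)$ to $K$, and $d_K(z_\pm)<\epsilon$ by \eqref{eq:ex}. Hence $d_H(K,L)\leq\epsilon<\delta$.

Consider $H=\{x\in\Omega:d_K(x)>r-\epsilon\}$. It is bounded, open and convex, and it contains the origin but neither of $z_\pm$. On $\Omega$ the distance to $\partial(\Omega_\epsilon)$ equals $d_K+\epsilon$. Therefore $\partial H\subseteq L_r$, and $H\cap L_r$ is the part of $H$ covered by the two discs $\overline{B(z_\pm,r)}$. These discs cover the intersection of $H$ with the vertical axis, and they meet the horizontal axis only at the origin. So for small $s>0$ the points $(\pm s,0)$ lie in $H\setminus L_r$, and the boundary of the right half of $H$ is a loop in $L_r$ that winds around $(s,0)$ but not around $(-s,0)$.

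On the other hand $H$ is connected and misses $K_{r-\delta}$, so every loop in $K_{r-\delta}$ has the same winding number around both points. Our loop therefore cannot be deformed into $K_{r-\delta}$ within $L_r$.
\end{proof}

\begin{cor}
For every $\mu\in(\mu_0,1)$ there are $r,\delta>0$ with $(4+\mu^2)\delta<\mu^2r$, and compact sets $K,L\subset\R^2$ with $d_H(K,L)<\delta$, such that $d_K$ has no $\mu$-critical points in $K_{[r-\delta,\,r-\delta+2\delta/\mu]}$ but $L_r$ does not deformation retract to $K_{r-\delta}$.
\end{cor}

\begin{proof}
Put $h=2\delta/\mu$. Since $p(\mu)<0$, equation \eqref{eq:p} gives $q(h)<0$ when $\mu^2r/\delta$ is only slightly larger than $4+\mu^2$. As $\mu>1/2$ we have $r-2\delta+h>r>4\delta/\mu^2>h/\mu^2$, so $q'(h)>0$. Since $q$ is concave it is increasing, and hence negative, on $[0,h]$. Now apply Proposition \ref{prop:example}.
\end{proof}

For example, one can take $\mu=0.8$, $\delta=1$ and $r=7.3$. This completes the proof of the theorem in the introduction.

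\section{Applications to point cloud data}

Let $A$ be a compact set that we wish to reconstruct and let $S$ be a finite sample of it. Either set can play the role of $K$, so the hypothesis on $\mu$-critical points may be checked on the shape or on the sample. In this section $\mu\in(0,1)$, and $\M$ has non-negative sectional curvature and injectivity radius greater than $r$.

\begin{cor}
Suppose that $d_A$ has no $\mu$-critical points in $A_{[a,b]}$, or that $d_S$ has no $\mu$-critical points in $S_{[a,b]}$. Then $S_r$ is homotopy equivalent to $A_r$ whenever
$$d_H(S,A)\leq\min\left\{r-a,\ \frac{b-r}{3},\ \frac{\mu^2r}{4}\right\}.$$
\end{cor}

\begin{proof}
Let $\delta=d_H(S,A)$, which we may assume is positive. Let $K$ be the set satisfying the hypothesis and let $L$ be the other. Corollary \ref{cor:main}(i), applied to the pairs $(K,L)$ and $(K,K)$, shows that both $L_r$ and $K_r$ deformation retract to $K_{r-\delta}$.
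\end{proof}

This contains the sampling theorem in the introduction of \cite{Turner}, where the last two bounds are the smaller numbers $\mu(b-r)/(4-\mu)$ and $\mu^2r/(4+\mu^2)$. We can also choose $r$ and $h$ to get a condition in terms of the $\mu$-reach.

\begin{cor}
Suppose that $d_A$ has no $\mu$-critical points with $0<d_A\leq R$, and that $d_H(S,A)\leq\delta$, where
$$0<\frac{\delta}{R}<\frac{\sqrt{1+\mu^2}-1}{\sqrt{1+\mu^2}+1}.$$
If $r=(R+\delta)/(1+\mu^2)$ then $S_r$ deformation retracts to $A_{r-\delta}$.
\end{cor}

\begin{proof}
Take $h=\mu^2r<\mu r$, so that $r-\delta+h=R$. Then $q(h)=(R-\delta)^2-(R+\delta)^2/(1+\mu^2)$, which is positive by hypothesis. This forces $r-2\delta+h=R-\delta>r$, so $h>2\delta$ and Theorem \ref{thm:main} applies.
\end{proof}

The bound equals $\mu^2/(2+\mu^2+2\sqrt{1+\mu^2})$. For every $\mu\in(0,1)$ it is larger than the bound $\mu^2/(4+4\mu)$ of \cite{Turner} and the bound $\mu^2/(5\mu^2+12)$ of \cite{CCL}. As $\mu\to1$ it tends to $3-\sqrt8$, the constant of \cite{NSW}, which is optimal for sets of positive reach \cite{tight}.

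\section{Index of Notation}

\begin{itemize}
\item[$\M$] is the ambient Riemannian manifold.
\item[$K,L$] are compact sets, and $\delta$ bounds their Hausdorff distance.
\item[$A,S$] are a shape and a sample of it.
\item[$K_a$] is the set where $d_K\leq a$.
\item[{$K_{[a,b]}$}] is the set where $a\leq d_K\leq b$.
\item[$h$] is the width of the annular region free of $\mu$-critical points.
\item[$q(h)$] is $(r-2\delta+h)^2-r^2-h^2/\mu^2$.
\item[$\mu_0$] is the root in $(1/2,1)$ of $p(\mu)=(1-\mu)(4\mu+\mu^2)-1$.
\item[$X$] is the vector field that points away from the centers $y_i$, and $\phi_t$ is its flow.
\end{itemize}

\end{document}
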